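# Full-distance decoding of non-Pauli codes for 2D universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The twisted quantum double (TQD) code supplies non-Clifford gates for two-dimensional toric and surface codes. Its $X$ corrections must be chosen just in time (JIT), and imperfect choices generate further $Z$ errors. We prove that neither effect has to lower the error exponent. For the $L\times L$ TQD circuit with $T$ rounds of qubit and measurement noise, we construct a polynomial-time matching decoder that corrects every pattern of fewer than $L/2$ faults. Under local stochastic noise of rate $p\le p_0/2$, with $p_0$ an explicit constant, it fails with probability at most $6L^2(T+2)(p/p_0)^{\lceil L/2\rceil}$. The bound covers the whole circuit, including twisted errors and linking charges. Its exponent is optimal and equals that of a toric-code memory. We also show that the JIT matching decoder of Magdalena de la Fuente, Feldman, Eisert and Bauer can fail on $L/4+O(1)$ faults, so the new decoder asymptotically gains at least a factor of two in effective distance.

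## I. Introduction

**Context.** Constant-depth local circuits on 2D topological Pauli codes implement only Clifford gates [2]. Bombín [3] and Brown [4] avoided this restriction by using time as the third dimension of a 3D code. Davydova *et al.* [5] showed that such protocols pass through a non-Abelian code, the TQD code. Uncorrected $X$ errors in this code randomize the measurements that detect $Z$ errors. A *just-in-time* (JIT) decoder must therefore correct them before the full syndrome is known. It is natural to ask how much error suppression this costs.

**Earlier work on JIT decoding.** Thresholds were proved in Refs. [3–5] and, for the $S_3$ quantum double, in Ref. [7]. Ren *et al.* [8] proved a circuit-level threshold for all non-chiral topological orders, with quasi-stretched-exponential error suppression. Chang *et al.* [9] showed that gauging an order-two transversal Clifford gate preserves the fault distance up to a constant factor. Heralding and integer-programming decoders for the TQD phase have been studied numerically [10, 11]. To our knowledge, none of these works establishes the exponent $\lceil L/2\rceil$ that global matching attains for the toric code [13].

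Our starting point is Ref. [1], which benchmarks a JIT matching decoder built on Refs. [3, 6]. It reports thresholds of about $2.5\%$ for $X$ decoding and $2.2\%$ for the whole circuit, against $2.9\%$ for global matching. Its data at $L=7$ suggest that JIT decoding of $X$ errors keeps the effective distance near $L/2$. However, the fitted decay rate in $L$ is only about half that of global matching. This corresponds to six to eight times the spacetime volume, and the authors ask whether the gap closes at lower error rates.

**Results.** We study the same circuit and noise locations as Ref. [1].

1. The decoder of Ref. [1] fails on a pattern of $\lfloor (L+2)/4\rfloor+2$ faults (Proposition 1). Its low-noise exponent is thus at most about half the optimal one.
2. With a different merge step, the $X$ correction always lies in the homology class chosen by global matching (Proposition 2).
3. Together with a new heralding rule, this gives a polynomial-time decoder for the whole circuit with a constant threshold and the optimal exponent $\lceil L/2\rceil$ (Theorem 1).

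The third statement is the main result. It includes the linking charges [12] that the simulations of Ref. [1] omit. All results are analytic. Our rigorous threshold constant is far below numerical thresholds, and we do not claim to raise the value $2.2\%$ for the whole circuit.

**Method.** A logical error must cross all $L$ columns of the torus. We show that, on average, each fault helps it across at most two columns, even after counting wrong corrections and the $Z$ errors they cause. This resembles the distance argument for union-find decoding [14]. The relevant faults can be joined by a subgraph of proportional size, so cluster counting in the style of Refs. [13, 17] applies. Treating disagreements between JIT and global estimates as erasures is an idea of Bombín [3], also used in Ref. [1]. What we add is a choice of weights and erasures that loses no distance.

## II. The TQD circuit with faults

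**Circuit and noise model.** Each edge of an $L\times L$ periodic square lattice, $L\ge3$, carries three qubits of colors $1,2,3$ (red, green and blue in Ref. [1]). The plaquette stabilizers $B$ are the usual products of $Z$ operators of one color. The vertex stabilizers are

$$A_{1v}|a_1,a_2,a_3\rangle=(-1)^{\int v\cup a_2\cup a_3}\,|a_1+dv,a_2,a_3\rangle ,$$

and likewise $A_{2v}$ and $A_{3v}$ with $v$ in the second and third slot. Here $\cup$ is the cubical cup product [18] and $\int$ sums over top-dimensional cells modulo 2. Every $B$ commutes with every $A$, and the $A$'s commute on the subspace where all $B=1$ [1].

A round treats the colors in the order $3,2,1$. For each color it measures the $B$'s, applies an $X$ correction, and measures the $A$'s. A *fault* is a flipped outcome, or a Pauli error on a qubit just before the $B$ measurements of its color. The noise is *local stochastic* with rate $p$ if any $k$ given locations are all faulty with probability at most $p^k$. This includes the independent noise of Ref. [1], with $p=2p_{\rm phys}$.

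We start in a code state and run $T\ge1$ noisy rounds. As usual, the experiment closes with fault-free operations, here two rounds and a final $Z$ correction. A run *succeeds* if its Kraus operator acts on the code space as a multiple of the identity. We write $p_{\log}$ for the failure probability with a maximally mixed logical input.

**Decoding graphs.** Chains have $\mathbb Z_2$ coefficients and are identified with their supports. A *cycle* is a chain without boundary, and a *loop* is a simple closed path. Round $t$ occupies the time interval $[t-1,t]$ of a cubic spacetime lattice.

The *flux graph* $G$ is the dual graph on the cubes of rounds $1,\dots,T+1$. The cubes of round $t$ form *layer* $t$. Edges within layer $t$ represent $X$ errors, and edges from layer $t$ to layer $t+1$ represent flipped $B$ outcomes. These faults form a chain $e_\mu$ for each color $\mu$. The $B$ outcomes reveal $s_\mu=\partial e_\mu$ one layer at a time. An *explanation* is any chain with boundary $s_\mu$.

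A JIT decoder outputs an explanation $f_\mu$. In round $t$ it commits to the edges within layer $t$, which are applied as $X$ corrections, and to the edges from layer $t$ to layer $t+1$. The *residual flux* is the cycle $b_\mu=e_\mu+f_\mu$.

The *charge graph* $H$ consists of the vertices and edges of the spacetime lattice at times $0,\dots,T+1$. A $Z$ error in round $t$ is an edge at time $t-1$, and a flipped $A$ outcome is an edge from time $t-1$ to $t$. These faults form chains $z_\lambda$. The reported $A$ outcomes form timelike chains $m_\lambda$, and the charge syndrome $q_\lambda$ is the restriction of $\partial m_\lambda$ to $H$.

For $\mu\ne\lambda$, let $\varphi_{\mu\lambda}$ be translation by $\eta=(\frac12,\frac12,\frac12)$ if $\mu<\lambda$, and by $-\eta$ otherwise. It embeds $G$ in $H$.

**Path integral.** We use the identity derived in Appendix A of Ref. [1]. Before the final correction, the Kraus operator of a run is $\pm C_{b,m+z}$, where

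$$\langle a^{\rm out}|C_{b,c}|a^{\rm in}\rangle=\mathcal N\sum_{a:\,da=b}(-1)^{\int a_1\cup a_2\cup a_3+\langle c,a\rangle}.\tag{1}$$

The sum runs over triples of spacetime 1-cochains with the given initial and final values, and $\mathcal N$ is a constant. Edges and plaquettes of $G$ are identified with their dual faces and edges.

Without flux, a code state with $Z$ errors is an eigenstate of every stabilizer. Hence, for a code state $\psi$ and a triple $c$ of chains in $H$,

$$C_{0,m+c}\,\psi=\begin{cases}Z(\pi c)\,\psi&\text{if }\partial c=q,\\0&\text{otherwise,}\end{cases}\tag{2}$$

where $\pi$ projects out time.

**Columns and boxes.** *Column* $j$ is the set of $x$-directed edges between the planes $x=j$ and $x=j+1$. All other edges are *transverse*. We write $|S|_x,|S|_y,|S|_t$ for the numbers of edges of $S$ in each direction, and $|S|_\perp=|S|_y+|S|_t$. The *$x$-parity* of a chain is its number of edges in column 0, modulo 2. A cycle is *odd* if its $x$-parity is 1. An odd cycle crosses every column.

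The *box* of a connected subgraph $W$ is the product of its three coordinate projections, each a path or a full circle. It crosses the same columns as $W$. Any two of its vertices are joined inside it by a path of at most $|W|$ edges. A homologically trivial cycle in a box bounds a surface in that box.

## III. A JIT decoder with a projected merge

**Intuitive explanation.** In each round, the decoder of Ref. [1] first finds a minimum-weight estimate of the error, allowing strings to end in the future. A second matching, within the current layer, then joins this estimate to the earlier corrections. The second matching sees only endpoints, and it can connect them the wrong way around the torus.

**Proposition 1.** *For $L\ge7$ there are $\lfloor (L+2)/4\rfloor+2$ faults for which the JIT decoder of Ref. [1] leaves a residual flux consisting of one non-contractible loop, however it breaks ties.*

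*Proof.* Let $n=\lfloor(L+2)/4\rfloor+1$, so that $2n-1>L/2$ and $2n<L$. Label consecutive sites of a horizontal line $1,\dots,2n$. In round 1, place $X$ errors on $(2,3),(4,5),\dots,(2n-2,2n-1)$ and measurement errors at $1$ and $2n$. These are $n+1$ faults.

All $2n$ sites are defects in layer 1. An edge accounts for at most two defects, so the unique lightest estimate is $(1,2),(3,4),\dots,(2n-1,2n)$. The decoder applies it, completing a string from $1$ to $2n$.

In layer 2, defects appear at $1$ and $2n$. The unique lightest estimate is now the true error, which has no ends in the future. The merge step must therefore join $1$ and $2n$ within layer 2. Since $2n-1>L/2$, the shortest path goes around the other side of the torus. No later corrections occur. ∎

This is a failure by the criterion of Ref. [1]. At $L=7$ the pattern has $4=\lceil L/2\rceil$ faults, so it is compatible with the simulations at that size. For large $L$ it has half as many faults as are needed to defeat global matching, in line with the observed ratio of decay rates.

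We make two changes. First, we apply the spatial projection of the *change* in the estimate, which remembers how endpoints were connected. Second, we make timelike edges cheaper, so the decoder waits longer before it commits. Deferring uncertain corrections goes back to Ref. [4].

**Formal definition.** Fix a color. For $t\le T$, let $G_t$ consist of layers $1,\dots,t$ and the *top edges* from layer $t$ to layer $t+1$. An *explanation at time $t$* is a chain in $G_t$ whose boundary agrees with $s$ on layers $1,\dots,t$. Set $G_{T+1}=G$, which has no top edges. The map $\Pi_t$ moves spacelike edges to layer $t$ and deletes timelike edges.

> **Algorithm 1: JIT decoding with a projected merge**
>
> Set $h_0=0$. In each round $t=1,\dots,T+1$:
>
> 1. Find a minimum-weight explanation $h_t$ at time $t$. For $t\le T$, spacelike edges weigh 2 and timelike edges weigh 1. For $t=T+1$, all edges weigh 3.
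> 2. Set $u_t=h_{t-1}+h_t+\operatorname{top}(h_t)$, where $\operatorname{top}(h_t)$ is the set of top edges of $h_t$. The boundary of $u_t$ lies in layer $t$.
> 3. Obtain $u_t'$ from $u_t$ by deleting the connected components that miss layer $t$ and are homologically trivial.
> 4. Commit $f_t=\Pi_tu_t'+\operatorname{top}(h_t)$.

**Proposition 2.** *The total correction $f=\sum_tf_t$ is an explanation, and it is homologous to the global matching $h_{T+1}$.*

*Proof.* Telescoping gives

$$f+h_{T+1}=\sum_t\big(u_t+\Pi_tu_t'\big).\tag{3}$$

The deleted components are boundaries. Since $\partial u'_t$ lies in layer $t$, the chain $u'_t+\Pi_tu'_t$ bounds the surface swept out by moving $u_t'$ up to that layer. ∎

If $X$ decoding is scored by the homology class of $b$, Algorithm 1 thus fails on exactly the same samples as global matching. It then has the same threshold, known numerically to be about $2.9\%$ [1, 16]. Homology alone does not guarantee recovery in the TQD circuit, because the flux also creates $Z$ errors. We treat these next.

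## IV. Heralding twisted errors

**Choice of erasures.** Residual flux produces *twisted errors*, which are $Z$ errors of the other two colors along the flux [1]. Linked flux loops also exchange a charge of the third color [12].

We split $b=(f+g)+(g+e)$ for a reference explanation $g$. The first part is known, and we erase boxes around it. The second part is unknown, and we erase boxes around the places where another explanation competes closely with $g$. The two logical directions are decoded separately. The $x$ run is given below, and the $y$ run exchanges $x$ and $y$.

Let $\rho$ give weight 4 to $x$-edges and 3 to transverse edges. For a set $M$ of edges, let $\rho_M$ give weight 4 to the $x$-edges in $M$ and 3 to all other edges.

> **Algorithm 2: Heralded $Z$ decoding, $x$ run**
>
> For each flux color $\mu$, construct a set $M=M_\mu$:
>
> 1. Find a $\rho$-minimal explanation $g$.
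> 2. For $t=1,\dots,T+1$, declare each connected component of $h_{t-1}\cup h_t\cup g$ a *herald*. Let $M$ be the union of their boxes.
> 3. Look for a column such that $g$ is not $\rho_M$-minimal among the explanations that agree with $g$ on that column. If there is one, find a minimal such explanation $g'$, split $g+g'$ into edge-disjoint loops, declare these heralds, and add their boxes to $M$. Repeat until there is no such column.
>
> For each charge color $\lambda$:
>
> 4. Call the edges of $\bigcup_{\mu\neq\lambda}\varphi_{\mu\lambda}(M_\mu)$ *erased*. Let $\omega$ be $0$ on erased edges, $1$ on other $x$-edges, and $\frac12$ on other transverse edges.
> 5. Find an $\omega$-minimal chain in $H$ with boundary $q_\lambda$, and output its $x$-parity.

The final correction is $Z(\pi c^*)$, where $c^*_\lambda$ is any chain with boundary $q_\lambda$ and the parities returned by the two runs.

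Each minimization is a minimum-weight matching problem and takes polynomial time [15]. Since $g\subseteq M$, we have $\rho_M(g)=\rho(g)$. A lighter $g'$ must therefore contain an $x$-edge outside $M$, and this edge is then added to $M$. Step 3 thus repeats at most $L^2(T+1)$ times.

**Result for the whole circuit.**

**Theorem 1.** *Algorithms 1 and 2 run in polynomial time and succeed on every pattern of fewer than $L/2$ faults. Let $p_0=3\times10^{-9}$. For local stochastic noise of rate $p\le p_0/2$, and for all $L\ge3$ and $T\ge1$,*

$$p_{\log}\le 6L^2(T+2)\,(p/p_0)^{\lceil L/2\rceil}.$$

The proof rests on a deterministic statement. Fix $\lambda$. *Mark* the edges of $z_\lambda$ with color $\lambda$, and for each $\mu\neq\lambda$ mark the edges of $\varphi_{\mu\lambda}(e_\mu)$ with color $\mu$. Different marks come from different fault locations.

**Definition 1.** A *witness* is, for some $\lambda$, a set of $k\ge L/2$ marks lying on a connected subgraph of $H$ with at most $85k$ edges.

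**Proposition 3.** *If there is no witness, the run succeeds for all measurement outcomes.*

We prove this in Appendices A–C.

*Proof of Theorem 1.* A witness needs at least $L/2$ faults, which gives the worst-case claim.

To count witnesses with $k$ marks, traverse the subgraph by a walk of length at most $170k$. List the marks in the order in which their lower endpoints are first visited. The list is specified by a starting vertex, a direction and a color for each mark, and $k-1$ displacements in $\mathbb Z^3$ of total $\ell_1$-length at most $170k$. For each $\lambda$, the number of lists is at most

$$L^2(T+2)\,9^k\,2^{3k}\binom{173k}{3k}\le L^2(T+2)\Big[9\Big(\frac{346\,\mathrm e}{3}\Big)^3\Big]^k\le L^2(T+2)\,p_0^{-k}.$$

Each list occurs with probability at most $p^k$. Summing over $\lambda$ and $k\ge\lceil L/2\rceil$ proves the bound. ∎

**Optimality.** No decoder has a larger exponent. Take independent noise with $Z$-error rate $p_Z\le\frac12$, and consider color-1 $Z$ errors in round 1 on one horizontal line. With all other faults fixed, complementary patterns on this line give Kraus operators $R$ and $\pm R\bar Z$, where $\bar Z$ is the $Z$ loop along the line. The outcome probabilities agree. Since $\bar Z$ is not a scalar on the code space (Appendix C), at most one of the two runs succeeds. Hence every decoder has

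$$p_{\log}\ge\frac12\binom{L}{\lceil L/2\rceil}p_Z^{\lceil L/2\rceil}(1-p_Z)^{\lfloor L/2\rfloor}.$$

## V. Discussion and outlook

**Discussion.** For independent noise and fixed $L$ and $T$, the new decoder has $p_{\log}=\Theta(p_{\rm phys}^{\lceil L/2\rceil})$ as $p_{\rm phys}\to0$. By Proposition 1, the decoder of Ref. [1] has exponent at most $L/4+5/2$. To reach a given large exponent, the new decoder therefore needs at most about half the linear size. For $T=L$ this is one eighth of the spacetime volume. Theorem 1 also holds uniformly in $L$ at a fixed noise rate. Just-in-time corrections, twisted errors and linking charges can thus change the constant in the base of the exponential, but they need not change the exponent.

**Outlook.** The constant $p_0$ comes from a coarse count and is not an estimate of the true threshold. Simulations are needed to find that threshold and to see how much of the gain appears at moderate $L$. Like the benchmarks of Ref. [1], our theorem concerns storage in the TQD code under phenomenological noise. Extending it to circuit-level noise and to the interfaces with Pauli codes remains open.

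## Appendix A: Counting columns

Throughout the appendices we assume that there is no witness. We treat the $x$ run, and the same statements hold for the $y$ run. In this appendix the flux color is fixed, and $M$ has its final value unless stated otherwise.

**Error loops.** Split $e+g$ into edge-disjoint loops, called *error loops*. For each such loop $P$, minimality of $g$ gives $\rho(P\cap g)\le\rho(P\cap e)$. Therefore

$$|P\cap g|\le\tfrac43|P\cap e|,\qquad |P|_x\le2|P\cap e|,\qquad |P|_y\le2|P\cap e|.\tag{A1}$$

The last two bounds follow from $4|P|_x\le4|P\cap e|_x+\rho(P\cap e)$ and $3|P|_y\le3|P\cap e|_y+\rho(P\cap e)$. All three also hold with any other explanation in place of $e$.

An error loop with $|P|_x\ge L$ or $|P|_y\ge L$ would carry a witness. So every error loop is contractible, has an ordinary cuboid as its box, and misses some column. The stopping rule in step 3 then gives

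$$\Delta(P):=\rho_M(P\cap e)-\rho_M(P\cap g)\ge0 .$$

Let $r(P)$ be the number of $x$-edges of $P$ outside $M$, and define

$$\sigma(S)=2|S|_x+|S|_\perp,\qquad \kappa(P)=\tfrac12\big(r(P)+|P|_\perp\big).$$

Since $g\subseteq M$, we have $\Delta(P)+r(P)=\rho(P\cap e)-\rho(P\cap g)$. Expanding the weights gives

$$\sigma(P\cap g)+\tfrac12\Delta(P)+\kappa(P)=2|P\cap e|.\tag{A2}$$

**Strands.** Split each chain $h_t+(g\cap G_t)$ into edge-disjoint loops and simple paths with both ends in layer $t+1$. Paths occur only for $t\le T$. These pieces, the loops declared in step 3, and the error loops are all called *strands*.

Each strand comes with a chain $h$ and weights $w$. In the three cases these are $h_t$ with its weights, $g'$ with the weights used to find it, and $g+P$ with $\rho_M$. Put $\Delta=\Delta(P)$ for an error loop and $\Delta=0$ otherwise.

Let $U$ be a subpath of a strand, or the whole strand. Let $U'$ be a chain of transverse edges such that $h+U+U'$ is again an explanation, at time $t$ in the first case. This chain is admissible in the relevant minimization: in the last two cases it still agrees with $g$ on the fixed column, which the strand misses. The weight of $h$ exceeds the minimum by $\Delta$, and $h\cap U=U\setminus g$. Hence

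$$w(U\setminus g)\le w(U\cap g)+w(U')+\Delta.\tag{A3}$$

Every edge of a herald either belongs to $g$ or lies on a strand contained in that herald.

**Lemma 1.** *Every herald $W$ satisfies $|W|\le5|W\cap g|$.*

*Proof.* For a whole strand $S$ with $\Delta=0$, Eq. (A3) with $U'=0$ gives $|S\setminus g|\le2|S\cap g|$. A herald consists of edges of $g$ and at most two families of edge-disjoint strands. ∎

**Two columns per fault.** Let $\mathcal W$ be a set of heralds. Let $\mathcal P$ be a set of error loops that includes every error loop sharing an edge of $g$ with a member of $\mathcal W$. Let $g_0$ be the set of edges of $g$ lying on members of $\mathcal W\cup\mathcal P$, and put

$$e_0=(g_0\cap e)\sqcup\bigsqcup_{P\in\mathcal P}(P\cap e).$$

Then $g_0=(g_0\cap e)\sqcup\bigsqcup_{P\in\mathcal P}(P\cap g)$, so Eq. (A1) gives

$$|g_0|\le\tfrac43|e_0|,\qquad\sum_{P\in\mathcal P}|P|\le\tfrac73|e_0|.\tag{A4}$$

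**Lemma 2.** *If the members of $\mathcal W\cup\mathcal P$ cross $J$ distinct columns, then*

$$J+\sum_{P\in\mathcal P}\kappa(P)\le2|e_0|.$$

*Proof.* We place masses on the columns. Each edge of $g_0$ contributes its $\sigma$-value to the column starting at its leftmost point. Each $P\in\mathcal P$ contributes $\Delta(P)/6$ to the column starting at its leftmost point. Unroll the $x$ direction and extend the masses periodically.

We claim that every crossed column $j$ is the right end of an interval of columns whose mass is at least its length. If an edge of $g_0$ crosses $j$, the interval $\{j\}$ works. Otherwise $j$ is crossed by a strand $S$ with $S\cap g\subseteq g_0$.

Suppose $S$ is a loop winding in the $x$ direction. Then it comes from some $h_t$, and Eq. (A3) gives $|S\setminus g|_x\le|S\cap g|$. Thus $L\le|S|_x\le\sigma(S\cap g)$, and the interval of length $L$ works.

Otherwise $S$ lifts to the unrolled lattice. Choose a leftmost vertex of the lift, at $x=i$. Follow $S$ from this vertex in both directions until it first reaches the plane $x=j+1$ or ends. Call the resulting subpath $U$, and put $O=U\cap g$, $N=U\setminus g$ and $\ell=j+1-i$. The columns $i,\dots,j$ have mass at least $\sigma(O)+\Delta/6$. At least one end of $U$ lies in the plane, so there are two cases.

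*Both ends lie in the plane.* Then $|U|_x\ge2\ell$. Let $U'$ be the projection of $U$ onto the plane. Transverse weights do not depend on $x$, so $w(U')$ is at most the transverse weight of $U$. Equation (A3) becomes

$$w(N_x)\le w(O_x)+2w(O_\perp)+\Delta,$$

where subscripts select the $x$-edges or the transverse edges. For $h_t$ with $t\le T$, this gives $|N|_x\le|O|_x+2|O|_\perp$. In all other cases it gives $3|N|_x\le4|O|_x+6|O|_\perp+\Delta$. Either way,

$$\ell\le\tfrac76|O|_x+|O|_\perp+\tfrac16\Delta\le\sigma(O)+\tfrac16\Delta .$$

*Only one end lies in the plane.* Then $S$ comes from $h_t$ with $t\le T$, and the other end lies in layer $t+1$. Let $U'$ run vertically from the first end to layer $t+1$. Its weight is at most $|N|_t+|O|_t$, so Eq. (A3) gives $|N|_x\le|O|$. Hence $\ell\le|U|_x\le\sigma(O)$. This proves the claim.

We finish with the one-sided covering argument of Riesz's rising sun lemma. In a window of $n$ periods, repeatedly choose the rightmost crossed column not yet covered, and take its interval. The chosen intervals are disjoint, their lengths are bounded independently of $n$, and they cover $nJ$ crossed columns. Comparing lengths with masses and letting $n\to\infty$ gives

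$$J\le\sigma(g_0)+\tfrac16\sum_{P\in\mathcal P}\Delta(P).$$

The lemma now follows from Eq. (A2), $\Delta(P)\geq0$, and $\sigma(g_0\cap e)\le2|g_0\cap e|$. ∎

## Appendix B: Correctness of the heralded matching

Fix a charge color $\lambda$. We regard the heralds and error loops of the other two colors as subgraphs of $H$, using the maps $\varphi_{\mu\lambda}$. The first lemma is a Vitali covering argument.

**Lemma 3.** *Let $D\subseteq H$ contain the boxes of a family of connected subgraphs, and let $\gamma$ be a shortest odd cycle in $D$. There is a subfamily $\mathcal V$ with pairwise disjoint boxes, each meeting $\gamma$, such that at most $5\sum_{W\in\mathcal V}|W|$ edges of $\gamma$ lie in boxes of the original family.*

*Proof.* The cycle $\gamma$ is a loop. Suppose two of its vertices are joined in $D$ by a path of length $\ell$. This path and one of the two arcs of $\gamma$ form an odd cycle. By minimality, the other arc has length at most $\ell$.

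Go through the members whose boxes contain an edge of $\gamma$, in order of decreasing size. Select a member if its box is disjoint from those already selected. For each selected $W$, fix a vertex of $\gamma$ in its box.

Every box under consideration meets the box of a selected $W$ whose size is at least that of its own member. Its vertices on $\gamma$ are then within distance $2|W|$ of the fixed vertex in $D$, and hence along $\gamma$. This accounts for at most $4|W|+1\le5|W|$ edges per selected member. ∎

A *tail* of an error loop $P$ is a transverse path starting on $P$, of length at most $|P|_\perp/2$. Call a chain *tame* if it has the form

$$c=z_\lambda+c_{\rm er}+\sum_Pc_P,$$

where $c_{\rm er}$ is erased, each $c_P$ lies on $P$ and one tail of $P$, and $\omega(c_P)\le\kappa(P)$.

**Lemma 4.** *Let $c$ be tame, and let $\hat c$ be $\omega$-minimal with $\partial\hat c=\partial c$. Then the union of $c+\hat c$ and the erased edges contains no odd cycle. In particular, $c$ and $\hat c$ have the same $x$-parity. Taking $c=z_\lambda$ shows that no odd cycle is entirely erased.*

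*Proof.* Suppose otherwise, and let $\gamma$ be a shortest odd cycle in this union. Each unerased edge of $\gamma$ lies in exactly one of $c$ and $\hat c$. Since $\omega(\hat c+\gamma)\ge\omega(\hat c)$,

$$\omega(\gamma\setminus c)\le\omega(\gamma\cap c).\tag{B1}$$

Consider the heralds whose boxes contain an edge of $\gamma$. Let $\mathcal U$ be an inclusion-minimal subfamily that crosses the same columns as the whole family. Let $\mathcal V$ be the subfamily from Lemma 3, and put $\mathcal W=\mathcal U\cup\mathcal V$.

Let $\mathcal P$ consist of the error loops $P$ for which $c_P$ shares an edge with $\gamma$, together with those that share an edge of $g$ with a member of $\mathcal W$ of the same color. Form $g_0$, $e_0$ and $J$ for each of the two colors. Below, $|g_0|$, $|e_0|$ and $J$ denote sums over both. The sets $e_0$ and $z_\lambda\cap\gamma$ supply

$$k=|e_0|+|z_\lambda\cap\gamma|$$

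marks. We show that they form a witness.

*Number of marks.* Tameness gives

$$\omega(\gamma\cap c)\le|z_\lambda\cap\gamma|+\sum_{P\in\mathcal P}\kappa(P).\tag{B2}$$

Every column contains an edge of $\gamma$. Such an edge is erased, or belongs to $z_\lambda$, or lies on a loop of $\mathcal P$, or contributes 1 to $\omega(\gamma\setminus c)$. Here we use that tails cross no column. By Eqs. (B1) and (B2) and Lemma 2,

$$L\le J+|z_\lambda\cap\gamma|+\omega(\gamma\cap c)\le 2k .$$

In particular, $\omega(\gamma\cap c)\le2k$.

*Size of the subgraph.* If three arcs of a circle share a point, one lies in the union of the other two. Minimality of $\mathcal U$ therefore implies that each edge lies in at most two of its members. The members of $\mathcal V$ are disjoint. Lemma 1 and Eq. (A4) give

$$\sum_{W\in\mathcal U}|W|\le10|g_0|\le\tfrac{40}3k,\qquad\sum_{W\in\mathcal V}|W|\le5|g_0|\le\tfrac{20}3k .$$

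Take the union of the following pieces.

| Piece | Bound on the number of edges |
|---|---|
| Unerased edges of $\gamma$ | $2\omega(\gamma)\le4\omega(\gamma\cap c)\le8k$ |
| Erased edges of $\gamma$ | $\frac{100}3k$, by Lemma 3 |
| Members of $\mathcal W$, each joined to $\gamma$ inside its box | $2\sum_{W\in\mathcal W}\lvert W\rvert\le40k$ |
| Members of $\mathcal P$ with their tails | $\frac72k$, by Eq. (A4) |

The union is connected, carries all $k$ marks, and has fewer than $85k$ edges. This is a witness, a contradiction. ∎

## Appendix C: Derivation of the effective $Z$ errors

**Spanning the flux.**

**Lemma 5.** *For each color, $f+g$ bounds a surface contained in the boxes of the heralds.*

*Proof.* By Eq. (3),

$$f+g=\sum_t(u_t+\Pi_tu_t')+(h_{T+1}+g).$$

Each component of $u_t$ lies in a herald. If the component meets layer $t$, the surface swept out by moving it to that layer stays in the herald's box. If it misses layer $t$, it is a cycle that is erased in both runs. By Lemma 4 it is homologically trivial. It is therefore deleted in Algorithm 1, and it bounds a surface in the box.

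Write $h=h_{T+1}$ and split $h+g$ into edge-disjoint loops. Each lies in a herald, so it suffices to show that each is contractible. Suppose a loop $Q$ is not. Equation (A1), with $h$ in place of $e$, gives $|Q\cap h|\ge L/2$ and $|Q|\le\frac73|Q\cap h|$.

Split $h+e$ into edge-disjoint loops, and attach to $Q$ those loops $Q'$ that share an edge with $Q\cap h$. Minimality of $h$ gives $|Q'\cap h|\le|Q'\cap e|$. The resulting connected subgraph contains

$$k=|Q\cap h\cap e|+\sum_{Q'}|Q'\cap e|\ge|Q\cap h|\ge L/2$$

distinct faults and has at most $\frac73k+2k$ edges. This is a witness, a contradiction. ∎

Let $\widehat\Xi_\mu$ be the surface from Lemma 5, and let $\Xi_P$ span the error loop $P$ inside its box. Viewed as a 1-cochain of the spacetime lattice,

$$\Xi_\mu=\widehat\Xi_\mu+\sum_{P\text{ of color }\mu}\Xi_P$$

satisfies $d\Xi_\mu=b_\mu$. Every summand vanishes at the initial and final times.

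**Geometry of the cup product.** Each term of a triple cup product on a cube involves three cells that follow one another head to tail, from the lowest corner to the highest. Let $\mathbf i,\mathbf j,\mathbf k$ be the unit vectors in any order.

Translation by $\eta$ takes the plaquette dual to the edge $[v,v+\mathbf i]$ to the square spanned by $\mathbf j,\mathbf k$ at $v+\mathbf i$. It takes the edge dual to the square spanned by $\mathbf j,\mathbf k$ at $v$ to $[v+\mathbf j+\mathbf k,\,v+\mathbf j+\mathbf k+\mathbf i]$. These observations and their point reflections give two facts.

- **(G1)** In a term with three edges, the edge in slot $\lambda$ is a side of the $\varphi_{\mu\lambda}$-image of the plaquette dual to the edge in slot $\mu$.
- **(G2)** In a term with a face in slot $\mu$, the vertex or edge in slot $\lambda$ is contained in the $\varphi_{\mu\lambda}$-image of the edge dual to that face.

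We also integrate by parts using the Leibniz rule. There are no boundary terms when one factor vanishes at the initial and final times.

**Twisted errors and linking charges.**

**Lemma 6.** *The operator $C_{b,m+z}$ is a linear combination of operators $C_{0,m+c}$ in which each $c_\lambda\subseteq H$ has the same boundary and $x$-parity as some tame chain.*

*Proof.* Substitute $a=\Xi+\alpha$ in Eq. (1). Then $\alpha$ runs over cocycles with the same initial and final values as $a$. Up to a constant, the exponent is that of $C_{0,m+z}$ plus terms with one or two factors of $\Xi$.

*One factor.* By (G1), a term containing $\widehat\Xi_\mu$ depends only on the values of $\alpha$ on erased edges.

Consider a term containing $\Xi_P$, with $P$ of color $\mu$, and let $\lambda,\nu$ be the other colors. On the cuboid $\varphi_{\mu\lambda}(\operatorname{box}P)$, write $\alpha_\lambda=d\beta$, with $\beta$ vanishing at a fixed vertex of $\varphi_{\mu\lambda}(P)$. Extend $\beta$ by zero. By (G1) we may replace $\alpha_\lambda$ with $d\beta$ in this term. Integration by parts then replaces $\Xi_P$ with $P$ and $d\beta$ with $\beta$.

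By (G2), the result depends only on $\beta$ along $\varphi_{\mu\lambda}(P)$ and on $\alpha_\nu$ along $\varphi_{\mu\nu}(P)$. The former is determined by $\alpha_\lambda$ along the loop.

The sign contributed by all one-factor terms is therefore a function of the values of $\alpha$ on erased edges and translated error loops. Its Fourier expansion consists of characters $(-1)^{\langle c',\alpha\rangle}$ with $c'$ supported there.

*Two factors.* Such a term equals $\langle K,\alpha_\lambda\rangle$ for a chain $K$, where $\lambda$ is the remaining color. From now on we fix $\lambda$ and suppress the translations. If one factor is a $\widehat\Xi$, then $K$ is erased by (G1). If the factors are $\Xi_P$ and $\Xi_{P'}$, then

$$K\subseteq\operatorname{box}P\cap\operatorname{box}P',\qquad\partial K\subseteq P\cup P'.\tag{C1}$$

The first inclusion is (G1). For the second, evaluate the term on $\alpha_\lambda=d\beta$, integrate by parts, and apply (G2).

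We obtain an expansion of $C_{b,m+z}$ in which $c_\lambda=z_\lambda+c_{\rm er}+c'$. Here $c_{\rm er}$ is erased, and $c'$ is a sum of chains on error loops and chains satisfying Eq. (C1). It remains to replace $c'$.

*Rerouting.* Call two error loops *adjacent* if each has a vertex in the other's box. If $P$ and $P'$ are not adjacent, Eq. (C1) places all of $\partial K$ on one of them. Thus $\partial c'$ is a sum of even vertex sets, each lying on the loops of one connected component of the adjacency graph.

Choose a rooted spanning forest of this graph. For each non-root loop $P$, take a vertex of its parent inside $\operatorname{box}P$. Join it to a vertex of $P$ with the same $x$-coordinate, by a shortest path in the box. Since $P$ traverses its $y$- and $t$-extents at least twice, this path is a tail of $P$.

The loops and tails of each tree form a connected subgraph. Hence there is a chain $c''=\sum_Pc_P$ with $\partial c''=\partial c'$, where each $c_P$ is the sum of a chain on $P$ and a chain on its tail. Adding $P$ to $c_P$ if necessary, we have

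$$\omega(c_P)\le\tfrac12\omega(P)+\tfrac14|P|_\perp\le\tfrac12r(P)+\tfrac12|P|_\perp=\kappa(P).$$

So $z_\lambda+c_{\rm er}+c''$ is tame.

*Parity.* The cycle $c'+c''$ lies in the union of the boxes of the error loops. Suppose this union contains an odd cycle, and let $\gamma$ be a shortest one. Consider all error loops whose boxes contain an edge of $\gamma$. Together they cross every column, so by Eq. (A1) they carry $k=\sum|P\cap e|\ge L/2$ marks.

Lemma 3 gives $|\gamma|\le5\sum|P|$. Joining each loop to $\gamma$ inside its box produces a connected subgraph with at most $7\sum|P|\le17k$ edges. This would be a witness. Therefore $c'$ and $c''$ have the same $x$-parity. ∎

**Proof of Proposition 3.** Fix an outcome of non-zero probability, and let $R$ be the restriction of $Z(\pi c^*)\,C_{b,m+z}$ to the code space. By Lemma 6 and Eq. (2), $R$ is a linear combination of operators $Z(\pi(c+c^*))$ with $\partial c=q$. By Lemma 4, each cycle $c_\lambda+c_\lambda^*$ that occurs has $x$-parity zero.

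Up to plaquette stabilizers, these operators are products of $y$-directed $Z$ loops. Hence $R=F(\zeta)$ for some function $F$, where $\zeta\in\mathbb Z_2^3$ labels the eigenvalues of the three $y$-directed loops. The same argument for the $y$ run gives $R=F'(\xi)$, where $\xi$ labels the eigenvalues of the three $x$-directed loops. Thus $F'(\xi)=F(\zeta)$ whenever the code space has a non-zero sector $(\xi,\zeta)$.

Every sector $(\xi,0)$ is non-zero. To see this, let $a_\lambda$ equal $\xi_\lambda$ on the edges of column 0 and vanish elsewhere. The basis state $|a\rangle$ satisfies all $B$'s and has labels $(\xi,0)$. Its projection onto the code space is its average under all products of $A$'s, and the $A$'s preserve the labels.

A product of $A$'s fixes the configuration $a$ only if, for each color, it includes all vertices or none. The full product for color $\lambda$ contributes the sign $(-1)^{\int a_\mu\cup a_\nu}$. This sign is $+1$, because $a$ vanishes on $y$-directed edges. The projection therefore has positive overlap with $|a\rangle$. This also shows that the $x$-directed loops are not scalars on the code space.

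It follows that $F'(\xi)=F(0)$ for all $\xi$, so $R$ is a multiple of the identity. ∎
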